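# The Dolgachev surface without 1- and 3-handles: a proof without diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Akbulut's theorem that the Dolgachev surface $E(1)_{2,3}$ has a handle decomposition without 1- and 3-handles. We cut the surface into two pieces, each consisting of (interval) × (trefoil exterior) and six 2-handles. In each piece, two of these handles cancel the two 1-handles directly. The same proof applies to $E(n)_{p,q}$ when $\min(p,q)\le 4$, and to the knot surgery $E(n)_K$ when $K$ has bridge number at most 4.

## 1. Introduction

Let $E(n)$ be the simply connected, relatively minimal elliptic surface with Euler characteristic $12n$ and no multiple fibers. For coprime $p,q\ge 2$, let $E(n)_{p,q}$ be the result of logarithmic transformations of multiplicities $p$ and $q$ on two regular fibers. Harer, Kas and Kirby [8] conjectured that every handle decomposition of $E(1)_{2,3}$ needs 1- and 3-handles. Akbulut disproved this.

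**Theorem 1** (Akbulut [1]). *The Dolgachev surface $E(1)_{2,3}$ has a handle decomposition consisting of one 0-handle, ten 2-handles and one 4-handle.*

### Previous work

Akbulut's proof is a Kirby calculus computation of about forty figures, in which the handlebody is turned upside down twice. He extended it to an infinite family of knot surgeries on $E(1)$ in [2].

Shorter proofs are due to Monden and Yabuguchi [12], who treat $E(n)_K$ for the $(2,2h+1)$-torus knots, and to Lee and Yun [9], who treat fibered two-bridge knots and Stallings knots. These are the simplest proofs I know of. For Theorem 1, both use:

1. the identification of $E(1)_{2,3}$ with the knot surgery on $E(1)$ along the trefoil;
2. the genus-two Lefschetz fibration of Fintushel and Stern [5] on that manifold;
3. an explicit monodromy factorization of this fibration;
4. a calculation with its vanishing cycles, followed by handle slides that produce four cancelling pairs in each half of the fibration.

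More is known if only the 1-handles are to be removed. Yasui [16] did this for $E(n)_{p,q}$ with $(p,q)=(2,3),(2,5),(3,4),(4,5)$. Tange [13] did it for $E(n)_{p,q}$ with $\min(p,q)\le4$, for $E(1)_{p,q}$ with $\min(p,q)\le 9$, and for $E(n)_K$ with $K$ of bridge number at most $9n$.

### What is new

The proof of Theorem 1 in Section 3 uses none of items 1–4. It needs no Kirby diagram, no framing, and no calculation in a mapping class group or a fundamental group. The cancelling pairs are present from the start, so no preparatory handle slides are needed.

The new point is the choice of splitting. The Dolgachev surface is the union of $S^1\times(\text{trefoil exterior})$ and an elliptic fibration over a disk. In the usual gluing, the $S^1$ factor lies in the elliptic fiber. We reglue so that it runs around the base disk instead. Cutting the disk in half then cuts the whole manifold in half.

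The same proof gives the following.

**Theorem 2.** *For every $n\ge1$, each of the following manifolds has a handle decomposition consisting of one 0-handle, $12n-2$ 2-handles and one 4-handle:*

*(a) $E(n)_{p,q}$, for coprime $p,q\ge2$ with $\min(p,q)\le4$;*

*(b) $E(n)_K$, for every knot $K$ of bridge number at most 4.*

To my knowledge, (a) was known only when $n=1$ and $\min(p,q)=2$ [1, 12]. Part (b) contains the main theorems of [9] and [12], and does not require $K$ to be fibered.

Several ingredients are borrowed. Splitting a manifold into two pieces without 1-handles and turning one over is the strategy of [9, 12]; see also Baykur [3]. Cancelling the 1-handles of a knot exterior against meridional vanishing cycles appears in [1, §3] and [13]. Changing a gluing by means of fact (F3) below is a known device; see for example [14].

Akbulut also draws his handlebody and, as a corollary, locates a cork in it. We do not reproduce the drawing or that corollary.

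## 2. Standard facts

All manifolds are smooth, and corners are rounded without comment. Let $Z$ be the complement in $E(1)$ of an open tubular neighborhood of a regular fiber. The elliptic fibration restricts to a map $\pi\colon Z\to D$ onto a disk. We have
$$\partial Z=S^1\times T^2,\qquad S^1=\partial D,$$
and on $\partial Z$ the map $\pi$ is the projection. Let $a,b$ be the standard circles in $T^2$. We use three textbook facts.

**(F1) Vanishing cycles** ([11], [7, §§8.1–8.2]). We may take $\pi$ to be a Lefschetz fibration with twelve critical values. They are joined by disjoint arcs to points $t_1,\dots,t_{12}\in\partial D$, in cyclic order, and the corresponding vanishing cycles $c_1,\dots,c_{12}$ are $a,b,a,b,\dots,a,b$.

Each critical point contributes a 2-handle attached along its vanishing cycle. Precisely, let $D'\subset D$ be a half-disk cut off by an arc missing the twelve arcs, and let $I=D'\cap\partial D$. Then $\pi^{-1}(D')$ is obtained from a collar of $I\times T^2$ by attaching 2-handles to its inner side along the circles $\{t_i\}\times c_i$ with $t_i\in I$.

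**(F2) Logarithmic transformations** ([6], [7, §§3.3, 8.3]). A logarithmic transformation of multiplicity $p$ removes a neighborhood $D^2\times T^2$ of a regular fiber and reglues it so that the new meridian projects to $\partial D^2$ with degree $\pm p$. The diffeomorphism type of $E(n)_{p,q}$ depends only on $n,p,q$.

**(F3) Symmetry of $Z$** ([7, Theorem 8.3.11]; see also [10]). Every orientation-preserving diffeomorphism of $\partial Z$ extends to a diffeomorphism of $Z$.

Fact (F3) concerns only the rational surface $E(1)$. We recall its short proof in the appendix.

We also need the usual handle decomposition of a link exterior. A *$k$-bridge presentation* of a link $L$ is a splitting $S^3=B\cup B'$ into two balls, each meeting $L$ in $k$ trivial arcs. We call the arcs in $B$ the *bridges*.

**Lemma 3.** *Let $Q$ be the exterior of a link with a $k$-bridge presentation. Then $Q$ has a handle decomposition with one 0-handle, $k$ 1-handles and $k-1$ 2-handles. Moreover, a meridian $\mu_j\subset\partial Q$ of the $j$-th bridge runs exactly once over the $j$-th 1-handle and misses all the other 1- and 2-handles.*

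*Proof.* The bridge disks in $B$ cut $H=Q\cap B$ into a ball. So $H$ is a 0-handle with $k$ 1-handles, whose cocores are these disks. The meridian $\mu_j$ crosses the $j$-th disk once and misses the others.

In $B'$, choose $k-1$ disjoint disks that cut $B'$ into $k$ balls, each containing one unknotted arc of the link. When thickened, these disks are 2-handles attached to $H$ along curves in $\partial B$, away from the $\mu_j$. The rest of $Q$ consists of $k$ copies of $(\text{annulus})\times[0,1]$, each attached along $(\text{annulus})\times\{0\}$. These are collars and do not change the manifold. ∎

## 3. Proof of Theorem 1

Let $Q$ be the exterior of the trefoil.

**Step 1: the Dolgachev surface is $Z\cup(S^1\times Q)$.** The trefoil is the $(2,3)$-torus knot, so $Q$ is Seifert fibered over a disk with two exceptional fibers, of multiplicities 2 and 3. In other words, $Q$ is obtained from $D^2\times S^1$ by Dehn surgeries of multiplicities 2 and 3 on two circles $\{\mathrm{pt}\}\times S^1$.

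Taking the product with $S^1$, we see that $S^1\times Q$ is obtained from $D^2\times T^2$ by logarithmic transformations of multiplicities 2 and 3. Since $E(1)=Z\cup(D^2\times T^2)$, fact (F2) gives
$$E(1)_{2,3}\cong Z\cup_\varphi(S^1\times Q)$$
for some diffeomorphism $\varphi\colon\partial Z\to S^1\times\partial Q$.

**Step 2: change the gluing.** Choose a diffeomorphism $g\colon T^2\to\partial Q$ taking $a$ to a meridian of the trefoil, and put
$$\psi=\mathrm{id}\times g\colon\ \partial D\times T^2\longrightarrow S^1\times\partial Q .$$
After composing $g$ with a reflection of $T^2$ preserving $a$, if necessary, $\psi^{-1}\varphi$ preserves orientation. By (F3) it extends over $Z$. This extension, together with the identity of $S^1\times Q$, is a diffeomorphism
$$Z\cup_\varphi(S^1\times Q)\ \cong\ X:=Z\cup_\psi(S^1\times Q).$$

**Step 3: cut in half.** Cut $D$ along an arc $\gamma$ into half-disks $D_-$ and $D_+$, each containing six of the twelve arcs of (F1). Put $I_\pm=D_\pm\cap\partial D$ and
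$$X_\pm=\pi^{-1}(D_\pm)\cup(I_\pm\times Q).$$
Then $X=X_-\cup X_+$, and the two pieces meet along their common boundary $\pi^{-1}(\gamma)\cup(\partial\gamma\times Q)$.

By (F1), $\pi^{-1}(D_\pm)$ is a collar on $I_\pm\times\partial Q$ with six 2-handles attached. Absorbing the collar into $I_\pm\times Q$ gives
$$X_\pm\cong(I_\pm\times Q)\ \cup\ \text{six 2-handles}.$$
The attaching circles $\{t_i\}\times g(c_i)$ lie in six different tori $\{t_i\}\times\partial Q$. Three of them are meridians of the trefoil.

**Step 4: cancel.** The trefoil has a 2-bridge presentation. Take the product of the decomposition in Lemma 3 with $I_\pm$. This decomposes $I_\pm\times Q$ into one 0-handle, two 1-handles and one 2-handle. If $\Delta_j$ is the cocore of the $j$-th 1-handle of $Q$, then the corresponding 4-dimensional 1-handle has belt sphere $\partial(I_\pm\times\Delta_j)$.

Each of the six attaching circles can be isotoped within its own torus without disturbing the others. We may therefore take two of the meridional ones to be $\{t\}\times\mu_1$ and $\{t'\}\times\mu_2$. By Lemma 3, each of these meets the belt sphere of its own 1-handle transversely in one point, and misses the other 1-handle and the 2-handle of $I_\pm\times Q$. So these two 2-handles cancel the two 1-handles, whatever their framings.

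Thus each of $X_-$ and $X_+$ consists of one 0-handle and $1+6-2=5$ 2-handles. Turning $X_+$ upside down, we obtain $X$ from $X_-$ by attaching five 2-handles and one 4-handle. ∎

## 4. Proof of Theorem 2

Steps 2–4 used nothing about the trefoil except its bridge presentation. They apply equally to the following link surgery manifolds, of the kind introduced in [4].

**Proposition 4.** *Let $L\subset S^3$ be an $n$-component link with a bridge presentation in which each component has at most four bridges, and let $Q$ be its exterior. Form $X$ by gluing a copy of $Z$ to each boundary component of $S^1\times Q$, by arbitrary diffeomorphisms. Then $X$ has a handle decomposition consisting of one 0-handle, $12n-2$ 2-handles and one 4-handle.*

*Proof.* We first change the arcs in (F1), as in [13]. Write $a,b$ also for the corresponding Dehn twists. Since $bab=aba$, two Hurwitz moves give
$$(b,a,b)\to(a,\ a^{-1}ba,\ b)\to(a,\ b,\ b^{-1}a^{-1}bab)=(a,b,a).$$
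Applying this three times to $a(bab)\,a(bab)\,a(bab)$, we obtain a system of arcs with vanishing cycles
$$a,a,b,a,a,a\quad\big|\quad b,a,a,a,b,a .$$
Cut $D$ at the bar. Each half-disk then has six vanishing cycles, at least four of which equal $a$.

As in Step 2, we may assume that every copy of $Z$ is glued by a map $\mathrm{id}\times g$, where $g(a)$ is a meridian of the corresponding component of $L$. As in Step 3, $X=X_-\cup X_+$, where $X_\pm$ is $I_\pm\times Q$ with $6n$ 2-handles attached. The attaching circles lie in pairwise disjoint tori, and they include at least four meridians of each component of $L$.

Let $k$ be the total number of bridges. By Lemma 3, $I_\pm\times Q$ has one 0-handle, $k$ 1-handles and $k-1$ 2-handles. No component has more than four bridges, so we can isotope $k$ of the attaching circles, each in its own torus, to $\mu_1,\dots,\mu_k$. As in Step 4, their handles cancel all the 1-handles.

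This leaves one 0-handle and $(k-1)+6n-k=6n-1$ 2-handles in each half. Turning $X_+$ upside down completes the proof. ∎

*Proof of Theorem 2.* Let $P_n$ be a sphere with $n$ holes. As the fiber sum of $n$ copies of $E(1)$, the surface $E(n)$ is
$$P_n\times T^2=S^1\times(P_n\times S^1)$$
with a copy of $Z$ glued to each boundary component. The tori $\{\mathrm{pt}\}\times T^2$ are regular fibers. It suffices to show that each operation replaces $P_n\times S^1$ by the exterior of a link as in Proposition 4.

(a) Say $p\le4$. The circle action $u\cdot(z,w)=(u^pz,u^qw)$ on $S^3\subset\mathbb C^2$ defines a Seifert fibration over $S^2$ with two exceptional fibers, of multiplicities $p$ and $q$. Let $L$ be a union of $n$ regular fibers. Its exterior is obtained from $P_n\times S^1$ by Dehn surgeries of multiplicities $p$ and $q$ on two circles $\{\mathrm{pt}\}\times S^1$. By (F2), performing these surgeries times $S^1$ in $E(n)$ gives $E(n)_{p,q}$.

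The link $L$ is a closed braid about the axis $z=0$, and each component has $p$ strands. Hence the sphere $\operatorname{Im}z=0$ gives a bridge presentation with $p$ bridges on each component.

(b) Knot surgery [4] replaces a solid torus $D^2\times S^1\subset P_n\times S^1$ by the exterior $Q_K$ of $K$. The meridian of $K$ is glued to $\{\mathrm{pt}\}\times S^1$, and the longitude to $\partial D^2\times\{\mathrm{pt}\}$. The resulting 3-manifold is $Q_K\cup(P_{n+1}\times S^1)$.

Here $P_{n+1}\times S^1$ is a collar of $\partial Q_K$ with $n-1$ parallel meridians drilled out. So the union is the exterior of the link $L$ formed by $K$ and $n-1$ of its meridians. Position $K$ with at most four local maxima, and each small meridian with one. Raising all maxima above all minima gives the required bridge presentation. ∎

## Appendix: proof of (F3)

This argument is standard and is included for completeness.

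Let $C$ be an elliptic curve. The surface $E(1)$ is the minimal resolution of the quotient of $C\times\mathbb{CP}^1$ by $(x,z)\mapsto(-x,1/z)$, with elliptic fibration $z+1/z$. We may use this model for $Z$, because by [11] the fibration perturbs, near its singular fibers, to the one in (F1). Removing a neighborhood of the fiber over $\infty$ restricts $z$ to the annulus $e^{-1}\le|z|\le e$. Using $\log z$ as a coordinate, we find that $Z$ is the resolution of the eight double points of
$$\big(T^3\times[-1,1]\big)\big/\pm1 .$$

An orientation-preserving diffeomorphism of $\partial Z=T^3$ is isotopic to a linear map $A\in SL_3(\mathbb Z)$ [15], so it suffices to extend $A$. The map $A\times\mathrm{id}$ commutes with $-1$ and permutes its eight fixed points.

Choose a path from the identity to $A^{-1}$ in $SL_3(\mathbb R)$. Near each fixed point, cut off the corresponding time-dependent linear vector field by a radial bump function. Precomposing $A\times\mathrm{id}$ with the time-one flow gives a diffeomorphism that still commutes with $-1$, is unchanged on the boundary, and is a translation near each fixed point. Translations are holomorphic, so the induced map of the quotient lifts to the resolution $Z$. ∎
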